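\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UC}{\mathrm{UC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A barrier proof of large time convergence]
{A barrier proof of the large time convergence of solutions of
Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barles, Ishii and Mitake on the
large time convergence of periodic solutions of Hamilton-Jacobi equations
with continuous, coercive and possibly nonconvex Hamiltonians. Their two
``strict convexity'' conditions are used only to improve stationary
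subsolutions. The monotonicity in time of limiting solutions then follows
from one comparison with a barrier that moves at constant speed. Both
conditions, and all continuous initial data, are treated at once.
\end{abstract}
\maketitle

\section{Introduction}

This note contains a short proof of the main theorem of Barles, Ishii and
Mitake \cite{BIM13} on the large time behavior of solutions of
Hamilton-Jacobi equations.

The first general convergence theorems are due to Namah and Roquejoffre
\cite{NR} and to Fathi \cite{F}. Fathi's dynamical method, extended by
Davini and Siconolfi \cite{DS} among others, requires a convex
Hamiltonian, and so does the nonlinear adjoint method of \cite{CGMT}.

Nonconvex Hamiltonians were first treated by Barles and Souganidis
\cite{BS}, who showed by PDE arguments that solutions become monotone in
time as $t\to\infty$. Their method is presented in \cite{B13} and has been
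adapted to boundary value problems \cite{BM,BIM12}, systems \cite{N},
degenerate parabolic equations \cite{LN} and the Wasserstein space
\cite{BZ}. In \cite{BIM13} it was simplified and its hypotheses were
weakened. The proof given there, the simplest we know of in this
generality, rests on a variational inequality for an auxiliary function,
obtained by tripling the space variable and doubling the time variable.
We replace this part of the argument by a comparison with a barrier of
the form $\varphi(x)-bt$.

Let $\T^n=\R^n/\Z^n$ and $Q=\T^n\times(0,\infty)$. We study the Cauchy
problem
\[
\left\{
\begin{aligned}
&u_t+H(x,Du)=0&&\text{in }Q,\\
&u(\cdot,0)=u_0&&\text{on }\T^n,
\end{aligned}\right.\tag{CP}
\]
under the following hypotheses, numbered as in \cite{BIM13}.
\begin{itemize}
\item[(A1)] $u_0\in C(\T^n)$.
\item[(A2)] $H\in C(\R^n\times\R^n)$.
\item[(A3)] $H(\cdot,p)$ is $\Z^n$-periodic for each $p$.
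\item[(A4)] $H(x,p)\to\infty$ as $|p|\to\infty$, uniformly in $x$.
\end{itemize}
Functions on $\T^n$ are identified with periodic functions on $\R^n$.
Solutions, subsolutions and supersolutions are meant in the viscosity
sense. The symbols $\UC$ and $\Lip$ stand for uniformly continuous and
Lipschitz continuous functions, and $\|\cdot\|$ is the supremum norm.

We take for granted the stability of solutions under locally uniform
limits, and three classical theorems which involve no convexity.

\begin{thm}\label{thm:CP}
If \emph{(A1)--(A4)} hold, then \emph{(CP)} has exactly one solution
$u\in\UC(\overline Q)$. It is Lipschitz continuous when $u_0$ is.
\end{thm}

\begin{thm}\label{thm:comp}
Assume \emph{(A2)--(A4)}. Let $u_1,u_2\in\UC(\overline Q)$ be a
subsolution and a supersolution, respectively, of
\[
u_t+H(x,Du)=0\tag{HJ}
\]
in $Q$. If $u_1\le u_2$ at $t=0$, then $u_1\le u_2$ in $Q$. In
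particular, any two solutions in $\UC(\overline Q)$ satisfy
$\|u_1-u_2\|\le\|u_1(\cdot,0)-u_2(\cdot,0)\|$.
\end{thm}

\begin{thm}\label{thm:EP}
If \emph{(A2)--(A4)} hold, then there is exactly one $c\in\R$ for which
$H(x,Dv)=c$ has a solution $v\in\Lip(\T^n)$.
\end{thm}

See \cite{B85,B13} for Theorems \ref{thm:CP} and \ref{thm:comp}, and
\cite{LPV} for Theorem \ref{thm:EP}. Theorem \ref{thm:comp} is often
stated with one of the two functions Lipschitz continuous. The form above
follows from that one: a Lipschitz solution $U$ with
$\|U(\cdot,0)-u_1(\cdot,0)\|\le\eps$ satisfies
$u_1\le U+\eps\le u_2+2\eps$.

Subtracting $c$ from $H$, we assume that
\begin{itemize}
\item[(A5)] $c=0$.
\end{itemize}
The stationary equation is then
\begin{equation}\label{S}
H(x,Dv)=0\quad\text{in }\T^n.
\end{equation}

The two ``strict convexity'' conditions of \cite{BIM13}, one for each
choice of sign, are the following.
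\begin{itemize}
\item[(A6)$_\pm$] There are $\eta_0>0$ and $\theta_0>1$ such that every
$(\eta,\theta)\in(0,\eta_0)\times(1,\theta_0)$ admits a number $\psi>0$
for which, for all $x,p,q\in\R^n$,
\[
H(x,p)\le0,\ \ H(x,q)\ge\pm\eta\quad\Longrightarrow\quad
H(x,p+\theta(q-p))\ge\pm\theta\eta+\psi.
\]
\end{itemize}

\begin{thm}[Barles, Ishii and Mitake]\label{thm:main}
Assume \emph{(A1)--(A5)} and one of \emph{(A6)$_+$}, \emph{(A6)$_-$}, and
let $u\in\UC(\overline Q)$ be the solution of \emph{(CP)}. Then, as
$t\to\infty$, $u(\cdot,t)$ converges uniformly to a solution
$u_\infty\in\Lip(\T^n)$ of \eqref{S}.
\end{thm}

Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section
\ref{sec:gen} we check that the proof also gives the generalization in
\cite[Section 4]{BIM13}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We work under the hypotheses of Theorem \ref{thm:main} and fix a solution
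$v$ of \eqref{S}. Let $\sigma=1$ if (A6)$_+$ holds and $\sigma=-1$
otherwise, and put
\[
G(x,p)=\sigma H(x,\sigma p).
\]
Multiplication by $\sigma$ turns solutions of (HJ) into solutions of
\begin{equation}\label{G}
z_t+G(x,Dz)=0.
\end{equation}
When $\sigma=-1$ it exchanges subsolutions and supersolutions. Hence
Theorem \ref{thm:comp} holds for \eqref{G} in both cases. In terms of
$G$, the two conditions take the same form.

\begin{lem}\label{lem:alg}
There are triples $(\kappa,a,b)$, with $(\kappa,a)$ arbitrarily close to
$(1,0)$, such that $0<\kappa\ne1$, $a>0$, $b<\kappa a$ and, for all
$x,p,r\in\R^n$,
\begin{equation}\label{alg}
H(x,p)\le0,\ \ G(x,r)\le a\quad\Longrightarrow\quad
G(x,\kappa r+|1-\kappa|p)\le b.
\end{equation}
\end{lem}

\begin{proof}
Take $(\eta,\theta)$ close to $(0,1)$. We may assume that $\psi\le\eta$.
If $\sigma=-1$, let $(\kappa,a,b)=(\theta,\,\eta,\,\theta\eta-\psi)$.
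Then \eqref{alg} is (A6)$_-$ with $q=-r$. If $\sigma=1$, let
$(\kappa,a,b)=(1/\theta,\,\theta\eta+\psi/2,\,\eta)$ and
$q=\kappa r+(1-\kappa)p$. Then $r=p+\theta(q-p)$, and \eqref{alg} follows
from the contrapositive of (A6)$_+$.
\end{proof}

The main step is the following proposition.

\begin{prop}\label{prop:main}
Every bounded, uniformly continuous solution $z$ of \eqref{G} in
$\T^n\times\R$ is nondecreasing in $t$.
\end{prop}

For a triple as in Lemma \ref{lem:alg} we write
\[
\mu=|1-\kappa|,\qquad T\phi=\kappa\phi+\mu v.
\]
The idea is this. The past of $z$ provides a stationary subsolution
$\phi$ of $G\le a$, so that $\phi(x)-at$ is a lower barrier for
\eqref{G}. Scaling alone would lead one to expect a barrier which starts
from $T\phi$ and sinks at speed $\kappa a$. Thanks to \eqref{alg}, the
smaller speed $b$ will do, and this gain forces monotonicity.

Several ingredients come from earlier work. The passage from monotonicity
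to convergence is that of \cite{BS}, and monotonicity is proved for limits
of time translates, rather than for $u$ itself, in \cite{N,LN}. The
expression $Tz(x,t)-z(x,t+h)-\kappa ah$ which we estimate is, up to
normalization, the one introduced in \cite{BIM13}. Lemmas \ref{lem:env}
and \ref{lem:sum} are routine: the first concerns a one-sided
sup-convolution, and the second is the sum rule for superdifferentials
(compare \cite[Lemmas 2.4 and 2.5]{AT} for convex Hamiltonians). The new
point is the barrier argument of Section \ref{sec:barrier}. It takes the
place of both the variational inequality of \cite{BIM13} and the study of
that inequality for large times. It needs no Lipschitz bound on $u$, so
the initial data need not be approximated.

\subsection{Two lemmas on stationary subsolutions}

In both proofs, $\zeta$ is a $C^1$ test function and $B$ is a closed ball
with center $\hat x$.

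\begin{lem}\label{lem:env}
Let $z$ be as in Proposition \ref{prop:main}, and let $t\in\R$ and $a>0$.
Then
\begin{equation}\label{env}
\phi(x)=\sup_{h\ge0}\,\bigl[z(x,t-h)-ah\bigr]
\end{equation}
is a continuous subsolution of $G(x,D\phi)\le a$ in $\T^n$.
\end{lem}

\begin{proof}
Continuity follows from the uniform continuity of $z$. Let $\phi-\zeta$
have a strict maximum over $B$ at $\hat x$. For $\eps>0$, the function
\[
z(x,t-h)-ah-\eps/h-\zeta(x)
\]
attains its maximum over $B\times(0,\infty)$ at some $(x_\eps,h_\eps)$.
This maximum is at most $(\phi-\zeta)(x_\eps)$ and tends to
$(\phi-\zeta)(\hat x)$ as $\eps\to0$, so $x_\eps\to\hat x$. For small
$\eps$, the subsolution property of $z$ gives
$-a+\eps/h_\eps^2+G(x_\eps,D\zeta(x_\eps))\le0$. Hence
$G(\hat x,D\zeta(\hat x))\le a$.
\end{proof}

\begin{lem}\label{lem:sum}
If $\phi\in C(\T^n)$ is a subsolution of $G(x,D\phi)\le a$, then $T\phi$
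is a subsolution of $G(x,D(T\phi))\le b$.
\end{lem}

\begin{proof}
Let $T\phi-\zeta$ have a strict maximum over $B$ at $\hat x$, and let
$(x_k,y_k)$ maximize
\[
\kappa\phi(x)+\mu v(y)-\zeta(x)-k|x-y|^2
\]
over $B\times B$. Then $x_k,y_k\to\hat x$ as $k\to\infty$. Define $p_k$
and $r_k$ by $\mu p_k=2k(y_k-x_k)$ and $\kappa r_k+\mu p_k=D\zeta(x_k)$.
For large $k$, the subsolution properties of $v$ and $\phi$ give
\[
H(y_k,p_k)\le0,\qquad G(x_k,r_k)\le a.
\]
By (A4) the $p_k$ are bounded, and hence so are the $r_k$. A limit point
$(p,r)$ satisfies $H(\hat x,p)\le0$, $G(\hat x,r)\le a$ and
$\kappa r+\mu p=D\zeta(\hat x)$. By \eqref{alg},
$G(\hat x,D\zeta(\hat x))\le b$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{sec:barrier}

Fix a triple as in Lemma \ref{lem:alg} and set
\[
F(h)=\sup_{(x,t)\in\T^n\times\R}\bigl[Tz(x,t)-z(x,t+h)\bigr]-\kappa ah
\qquad(h\ge0).
\]
This function is continuous and tends to $-\infty$ as $h\to\infty$, so it
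attains a maximum $M$.

Fix $t\in\R$ and define $\phi$ by \eqref{env}. The definition of $M$
gives
\[
T\phi(x)=\sup_{h\ge0}\,\bigl[Tz(x,t-h)-\kappa ah\bigr]\le z(x,t)+M.
\]
By Lemmas \ref{lem:env} and \ref{lem:sum}, the barrier
$(x,h)\mapsto T\phi(x)-M-bh$ is a subsolution of \eqref{G}, with $h$ as
the time variable. We have just seen that at $h=0$ it lies below the
solution $(x,h)\mapsto z(x,t+h)$. Since $z(\cdot,t)\le\phi$, Theorem
\ref{thm:comp} yields
\[
Tz(x,t)-M-bh\ \le\ T\phi(x)-M-bh\ \le\ z(x,t+h)\qquad(h\ge0).
\]
As $x$ and $t$ are arbitrary, this says that
\[
F(h)\le M-(\kappa a-b)h\qquad(h\ge0).
\]
But $b<\kappa a$, so $F$ can attain its maximum only at $h=0$. Thus
$F(h)\le F(0)\le\|Tz-z\|$, and therefore
\[
z(x,t)-z(x,t+h)\le\kappa ah+2\|Tz-z\|
\le\kappa ah+2\mu\bigl(\|z\|+\|v\|\bigr).
\]
Letting $(\kappa,a)\to(1,0)$, we obtain $z(x,t)\le z(x,t+h)$. \qed

\subsection{Completion of the proof of Theorem \ref{thm:main}}

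Theorem \ref{thm:comp} gives $\|u-v\|\le\|u_0-v\|$, so $u$ is bounded. By
the Arzel\`a-Ascoli theorem and stability, there are $t_j\to\infty$ such
that $u(x,t_j+t)$ converges locally uniformly to a bounded, uniformly
continuous solution $z$ of (HJ) in $\T^n\times\R$. Proposition
\ref{prop:main}, applied to $\sigma z$, shows that $z$ is monotone in
$t$. By equicontinuity, $z(\cdot,t)$ then converges uniformly to some
$u_\infty$ as $t\to\infty$. Using Theorem \ref{thm:comp} once more, we
get for every $j$
\[
\limsup_{t\to\infty}\|u(\cdot,t)-u_\infty\|
=\limsup_{t\to\infty}\|u(\cdot,t_j+t)-z(\cdot,t)\|
\le\|u(\cdot,t_j)-z(\cdot,0)\|,
\]
and the right-hand side tends to $0$ as $j\to\infty$. Finally, $u_\infty$
solves \eqref{S} by stability, and so it is Lipschitz continuous by (A4).
\qed

\begin{remark}
The inequality $b<\kappa a$ has to be strict. For $n=1$ and
$H(p)=|p+1|-1$, convexity gives \eqref{alg} with $G=H$, $0<\kappa<1$ and
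$b=\kappa a$. Yet (HJ) has the solution $(2\pi)^{-1}\sin2\pi(x-t)$, which
does not converge. This is the standard counterexample; see \cite{BS}.
\end{remark}

\section{A generalization of (A6)$_\pm$}\label{sec:gen}

Let $f\in C(\T^n)$ be nonnegative, and suppose that
$H(x,Dv_0)\le-f(x)$ has a subsolution $v_0\in C(\T^n)$. Following
\cite{BIM13}, consider the weaker conditions
\begin{itemize}
\item[(A9)$_\pm$] Condition (A6)$_\pm$ holds with $H(x,p)\le-f(x)$ in
place of $H(x,p)\le0$.
\end{itemize}
It is shown in \cite[Section 4]{BIM13} that the Hamiltonians of Namah and
Roquejoffre \cite{NR} satisfy (A9)$_-$ with $v_0=0$ and $f=-H(\cdot,0)$.

\begin{thm}[Barles, Ishii and Mitake]
Theorem \ref{thm:main} remains true when \emph{(A6)$_\pm$} is replaced by
\emph{(A9)$_\pm$}.
\end{thm}

\begin{proof}
Choose $\sigma$ according to the sign in (A9)$_\pm$. The proof of Lemma
\ref{lem:alg} now gives \eqref{alg} for those $p$ with
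$H(x,p)\le-f(x)$. Set $T\phi=\kappa\phi+\mu v_0$. In the proof of Lemma
\ref{lem:sum} we then have $H(y_k,p_k)\le-f(y_k)\le0$. So the $p_k$ are
still bounded, their limit points satisfy $H(\hat x,p)\le-f(\hat x)$, and
the lemma holds. Proposition \ref{prop:main} follows with $v_0$ in place
of $v$. Lemma \ref{lem:env} and the completion of the proof are
unchanged.
\end{proof}

\end{document}
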